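\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{claim}[equation]{Claim}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Fbar}{\overline{\mathbb{F}}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\ve}{\mathbf{e}}
\newcommand{\vp}{\mathbf{p}}
\newcommand{\vu}{\mathbf{u}}
\newcommand{\vv}{\mathbf{v}}
\newcommand{\vw}{\mathbf{w}}
\newcommand{\vx}{\mathbf{x}}
\newcommand{\vy}{\mathbf{y}}
\newcommand{\vzero}{\mathbf{0}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Det}{\mathsf{Det}}
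\DeclareMathOperator{\dc}{\mathsf{dc}}
\DeclareMathOperator{\abp}{\mathsf{abp}}
\DeclareMathOperator{\habp}{\mathsf{habp}}
\DeclareMathOperator{\habpw}{\mathsf{habp_w}}
\DeclareMathOperator{\Hom}{\mathsf{Hom}}
\DeclareMathOperator{\ord}{\mathsf{ord}}
\DeclareMathOperator{\low}{\mathsf{low}}

\title{Smaller Algebraic Branching Programs\\ from Determinantal Representations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that a homogeneous polynomial of degree $d$ and determinantal complexity $s$ has a homogeneous algebraic branching program (ABP) of width at most $ds$ and size at most $d^2s$. The best previous bound on the size, due to Chatterjee, Kumar and Volk, was $O(d^5s)$. Any further asymptotic saving in $d$ would give a subcubic ABP for the determinant.

We also remove the homogeneity assumption: \emph{every} polynomial of degree $d$ and determinantal complexity $s$ has an ABP of size at most $3d^3s$. No bound linear in $s$ appears to have been known in this generality, even for constant $d$. Both results hold over all fields with more than $(d+1)^2$ elements, in any characteristic. Over smaller fields they hold up to a factor of $O(\log d)$.

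It follows that taking sums and homogeneous components increases determinantal complexity by a factor that is polynomial in the degree alone. A simple example shows that a factor of $\Omega(d)$ is necessary, both for sums and for the conversion to ABPs.
\end{abstract}

\section{Introduction}
\label{sec:intro}

\subsection{Lower Bounds and the Cost of Simulation}

Algebraic branching programs and symbolic determinants simulate each other with polynomial overhead \cite{Val79,Ber84,MV97}. For super-polynomial lower bounds, they are therefore the same model. The lower bounds that we can actually prove are small polynomials, and such bounds do not survive a polynomial overhead.

Accordingly, the two models have separate histories. For ABPs, the power sum $\sum_{i=1}^n x_i^d$ requires size $\Omega(nd)$ \cite{K19,CKSV22}. For determinantal complexity, the quadratic bound of Mignon and Ressayre for the permanent \cite{MR04} is only linear in the number of variables. An $\Omega(n^2)$ bound for $\sum_{i=1}^n x_i^n$ was obtained in 2026 \cite{She26,KV26}, and a recent preprint gives a cubic bound for the permanent \cite{OAI26}. Each of these bounds is super-linear only when the degree grows. This makes it natural to ask how the two models compare when the degree is small.

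\subsection{From Determinantal Complexity to Branching Programs}

Write $\dc(f)$ for the least $s$ such that $f$ is the determinant of an $s\times s$ matrix of affine functions. An ABP for $f$ gives such a matrix of essentially the same size. In the other direction, one can substitute the matrix into an ABP for the determinant. The smallest such ABPs known have size $\Theta(s^3)$. The construction is due to Mahajan and Vinay \cite{MV97}, and Ikenmeyer \cite{Ike25} improved the constant.

Chatterjee, Kumar and Volk \cite{CKV24} showed that for \emph{homogeneous} polynomials the dependence on $s$ can be made linear. If $f$ is homogeneous of degree $d$ and $\dc(f)=s$, they construct a homogeneous ABP of size $O(d^5s)$. The corresponding bound on the width, recorded in \cite{Ike25}, is $d^4s$. When the constant part of the matrix has corank $r$, their size bound becomes $O(r^3d^2s)$, and for $r=1$ they obtain width $s-1$. We know of no later improvement.

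Their argument recovers only the lowest degree component of a determinant, and they left open the case of non-homogeneous polynomials. They pointed out two related gaps. It was not known whether the homogeneous components of $f$ have determinantal complexity linear in $\dc(f)$. Nor was it known whether $\dc(f+g)=O(\dc(f)+\dc(g))$.

\subsection{Our Contributions}

We lower the exponent of $d$ from five to two, and we extend the conversion to all polynomials. The next two theorems hold as stated when the field has more than $(d+1)^2$ elements. Over smaller fields the bounds are multiplied by $O(\log d)$.

\begin{theorem}[Informal]
\label{thm:intro:hom}
A homogeneous polynomial of degree $d$ with a determinantal representation of size $s$ has a homogeneous ABP of width at most $ds$ and size at most $d^2s$.
\end{theorem}

The formal version is Theorem~\ref{thm:hom} in Section~\ref{sec:hom}. For the $d\times d$ determinant we have $s=d$, so the theorem gives size $d^3$. Replacing $d^2s$ by $o(d^2)\cdot s$ would thus improve on the ABPs of \cite{MV97,Ike25} asymptotically. For representations of corank one, the width $s-1$ of \cite{CKV24} remains the better bound.

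\begin{theorem}[Informal]
\label{thm:intro:all}
Any polynomial of degree $d$ with a determinantal representation of size $s$ has an ABP of size at most $3d^3s$.
\end{theorem}

The formal version is Theorem~\ref{thm:all} in Section~\ref{sec:all}. It has the following consequence.

\begin{corollary}
For every family of polynomials of constant degree, over any field, determinantal complexity and ABP size are equal up to a constant factor.
\end{corollary}

The proof gives more. Over an infinite field, if $g$ is a degree-$d$ factor of $f\neq0$ that is coprime to $f/g$, then $g$ has an ABP of size $3d^3\dc(f)$, whatever the degree of $f$ (Corollary~\ref{cor:factors}). Sinhababu and Thierauf \cite{ST21} proved that ABPs are closed under factoring with polynomial overhead. For factors of this kind, our bound is linear in the original size.

Theorem~\ref{thm:intro:all} also shows that sums and homogeneous components cost only a factor polynomial in $d$ (Corollary~\ref{cor:closure}). For sums, and for the conversion itself, some dependence on $d$ is unavoidable.

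\begin{theorem}[Informal]
\label{thm:intro:lower}
For every even $d$ and every $s\ge2d$, there is a homogeneous polynomial $f$ of degree $d$ with $\dc(f)\le s$, for which both $\dc(f-1)$ and the ABP size of $f$ are $\Omega(ds)$.
\end{theorem}

This is Theorem~\ref{thm:lower} in Section~\ref{sec:sums}, a short application of the Hessian method of \cite{MR04}. It shows that determinantal complexity is not subadditive up to any absolute constant, whereas Corollary~\ref{cor:closure} shows that it is subadditive up to a constant in each fixed degree.

\paragraph{Techniques.}
The construction of \cite{CKV24} takes a Schur complement, substitutes ABPs for its entries into an ABP for a small determinant, and homogenizes. Each stage multiplies the size. We work instead with rational functions that occur as a coordinate of the solution of a linear system with affine coefficients. The sizes of such systems \emph{add} when the functions are multiplied. We convert to an ABP only once, at the end.

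For Theorem~\ref{thm:intro:hom}, we repeatedly delete a row and a column so that the order of vanishing of the determinant at the origin drops as much as possible. If the order drops by $m$, then the ratio of the lowest degree components of the two determinants comes from a system of size at most $ms$. These ratios telescope, and the drops sum to $d$.

For Theorem~\ref{thm:intro:all}, we view $f$ as the product of $d$ of the $s$ eigenvalues of a matrix $T$. A fixed univariate polynomial in $T$ kills the corresponding invariant subspace to high precision. This lets us compute the determinant of $T$ on that subspace by a few linear systems.

Several ingredients are classical. The linear systems are the linear representations of automata theory \cite{Sch61,BR11}. Expanding around a point to remove divisions is due to Strassen \cite{Str73}, and telescoping ratios of minors appear in Chistov's algorithm \cite{Chi85}. Block Toeplitz matrices are a standard tool for studying the poles and zeros of a matrix function \cite{VDV79}. Restricting to a generic line is standard in polynomial factorization \cite{Kal89}, as are Krylov bases in computing characteristic polynomials \cite{KG85}. The idea of exploiting the order of vanishing at the origin comes from \cite{CKV24}.

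\section{Preliminaries}
\label{sec:prelim}

Throughout, $\F$ is a field with algebraic closure $\Fbar$, and $\vx=(x_1,\ldots,x_n)$. An \emph{affine function} is a polynomial of degree at most one, and a \emph{linear form} is an affine function with zero constant term. We write $\Hom_k(g)$ for the degree-$k$ component of a polynomial or power series $g$. We use repeatedly that a non-zero polynomial over $\Fbar$ of degree less than $|\F|$ has a non-root in $\F^n$.

Let $\kappa=\kappa(\F,d)$ be the least positive integer with $|\F|^\kappa>(d+1)^2$. Thus $\kappa=1$ when $|\F|>(d+1)^2$, and $\kappa=O(\log d)$ for every field.

\subsection{Determinantal Complexity and ABP Complexity}

We follow the conventions of \cite{CKV24}.

\begin{definition}
A \emph{determinantal representation} of $f$ of size $s\ge1$ is an $s\times s$ matrix $M$ of affine functions with $\Det(M)=f$. The least such $s$ is $\dc(f)$.

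An \emph{ABP} for $f$ is an expression $f=\vu^TM_1\cdots M_k\vv$, where $M_i$ is a $w_{i-1}\times w_i$ matrix, $\vu,\vv$ are vectors of lengths $w_0,w_k$, and all entries are affine functions. Its \emph{width} is $\max_i w_i$ and its \emph{size} is $\sum_iw_i$. It is \emph{homogeneous} if all entries are linear forms. We write $\abp(f)$ for the least size of an ABP, and $\habp(f)$ and $\habpw(f)$ for the least size and the least width of a homogeneous ABP.
\end{definition}

A homogeneous ABP of degree $d\ge2$ has $k=d-2$, so $\habp(f)\le(d-1)\habpw(f)$. Concatenating homogeneous ABPs computes the product of their outputs, and the width of the result is the maximum of their widths. The next two lemmas are standard.

\begin{lemma}
\label{lem:abp-to-det}
For all $f,g\in\F[\vx]$ and $\alpha\in\F$, we have $\dc(f+\alpha)\le\abp(f)+1$ and $\dc(f+g)\le\abp(f)+\abp(g)+1$.
\end{lemma}

\begin{proof}
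Given an ABP for $f$, let $E$ be the square matrix with $M_1,\ldots,M_k$ on its block superdiagonal, and pad $\vu,\vv$ with zeros. Then $\Det(I-E)=1$ and $f=\vu^T(I-E)^{-1}\vv$. Taking a Schur complement gives
\[
\Det\begin{bmatrix}\alpha&-\vu^T\\ \vv&I-E\end{bmatrix}=\alpha+f.
\]
For $f+g$, take the direct sum of the two matrices $E$ and concatenate the vectors.
\end{proof}

\begin{lemma}
\label{lem:descent}
If $f\in\F[\vx]$ has a homogeneous ABP of width $w$ over an extension of $\F$ of degree $e$, then it has one of width $ew$ over $\F$.
\end{lemma}

\begin{proof}
Fix a basis of the extension, and replace each entry of the ABP by the $e\times e$ matrix of multiplication by that entry. These are matrices of linear forms over $\F$, and the product becomes $f\cdot I_e$. Keep only the first row of the first factor and the first column of the last.
\end{proof}

\subsection{Realizations}

\begin{definition}
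Let $\va\in\F^n$. A \emph{realization} of $\phi\in\F(\vx)$ of \emph{order} $w$ at $\va$ is an expression $\phi=\vu^TL^{-1}\vv$, where $\vu,\vv\in\F^w$ and $L$ is a $w\times w$ matrix of affine functions with $L(\va)$ invertible.
\end{definition}

Multiplying $\phi$ by a scalar does not change the order.

\begin{lemma}
\label{lem:realizations}
Suppose $\phi$ and $\phi'$ have realizations of orders $w$ and $w'$ at $\va$. Then:
\begin{enumerate}
\item \label{item:product} $\phi\phi'$ has a realization of order $w+w'$ at $\va$.
\item \label{item:inverse} If $\phi(\va)\ne0$, then $1/\phi$ has a realization of order $w+1$ at $\va$.
\item \label{item:abp} For every $d\ge2$, the polynomial $\Hom_d(\phi(\va+\vx))$ has a homogeneous ABP of width $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $\phi=\vu^TL^{-1}\vv$ and $\phi'=\vu'^TL'^{-1}\vv'$, and consider
\[
\begin{bmatrix}L&-\vv\vu'^T\\0&L'\end{bmatrix}
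\qquad\text{and}\qquad
\begin{bmatrix}L&\vv\\ \vu^T&0\end{bmatrix}.
\]
The first matrix is invertible at $\va$, and the top right block of its inverse is $L^{-1}\vv\vu'^TL'^{-1}$. This proves item~\ref{item:product}. The second has determinant $-\phi\Det(L)$, and the bottom right entry of its inverse is $-1/\phi$. This proves item~\ref{item:inverse}.

For item~\ref{item:abp}, write $L(\va+\vx)=L(\va)(I-N)$, where $N$ is a matrix of linear forms. Expanding $(I-N)^{-1}$ as a geometric series gives
\[
\Hom_d(\phi(\va+\vx))=(\vu^TN)\cdot N^{d-2}\cdot(NL(\va)^{-1}\vv).\qedhere
\]
\end{proof}

We apply item~\ref{item:abp} together with the fact that $\Hom_d(f(\va+\vx))=f$ when $f$ is homogeneous of degree $d$. We also need to extract realizations from singular systems.

\begin{lemma}
\label{lem:singular}
Let $E$ be a matrix of affine functions, and let $\vu,\vv$ be constant vectors. Suppose that $E\vy=\vv$ has a solution over $\F(\vx)$, and that every solution satisfies $\vu^T\vy=\phi$. If $E$ and $E(\va)$ have the same rank $w$, then $\phi$ has a realization of order $w$ at $\va$.
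\end{lemma}

\begin{proof}
Choose a $w\times w$ submatrix $L$ of $E$, with row set $\mathcal I$ and column set $\mathcal J$, that is invertible at $\va$. The columns in $\mathcal J$ span the column space of $E$ over $\F(\vx)$, so some solution $\vy$ is supported on $\mathcal J$. The equations in $\mathcal I$ give $\vy_{\mathcal J}=L^{-1}\vv_{\mathcal I}$, and hence $\phi=\vu_{\mathcal J}^TL^{-1}\vv_{\mathcal I}$.
\end{proof}

\section{Algebraic Branching Programs for Homogeneous Polynomials}
\label{sec:hom}

For a non-zero polynomial $g$, let $\low(g)$ be its non-zero homogeneous component of lowest degree, and let $\ord(g)$ be that degree. We set $\ord(0)=\infty$, and take the determinant of the empty matrix to be $1$. This section proves the following theorem.

\begin{theorem}
\label{thm:hom}
Let $M$ be an $s\times s$ matrix of affine functions with $\Det(M)\ne0$. Suppose $f=\low(\Det(M))$ has degree $d\ge2$, and let $r$ be the corank of $M(\vzero)$. Then
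\[
\habpw(f)\le\kappa\cdot\left((d-r)s+\binom{r+1}{2}+1\right)\le\kappa ds.
\]
In particular, every homogeneous $f$ of degree $d\ge2$ satisfies $\habp(f)\le\kappa d^2\dc(f)$.
\end{theorem}

The main step is to compare a determinant with a carefully chosen minor.

\begin{lemma}
\label{lem:step}
Let $A$ be a $k\times k$ matrix of affine functions with $1\le\delta:=\ord(\Det(A))<\infty$, and let $\rho$ be the corank of $A(\vzero)$. Among the $(k-1)\times(k-1)$ submatrices of $A$, let $A'$ minimize $\ord(\Det(A'))$. Put
\[
m=\delta-\ord(\Det(A')),\qquad g=\low(\Det(A)),\qquad g'=\low(\Det(A')).
\]
Then $m\ge1$, and $g'/g$ has a realization of order at most $(m-1)k+\rho$ at every $\va\in\F^n$ with $g(\va)\ne0$.
\end{lemma}

\begin{proof}
Since $\Det(A)\neq0$, also $\Det(A')\ne0$. Write $A=A_0+A_1(\vx)$ with $A_0=A(\vzero)$. Let $K=\F(\vx)$, and view $A_t=A(t\vx)=A_0+tA_1$ as a matrix over $K[[t]]$. Its determinant is $t^\delta g+O(t^{\delta+1})$. By the choice of $A'$, all its cofactors are divisible by $t^{\delta-m}$. Therefore
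\[
Y=t^mA_t^{-1}
\]
has entries in $K[[t]]$. If $m\le0$, then $A_t$ would be invertible over $K[[t]]$, contradicting $\delta\ge1$. So $m\ge1$. If $A'$ omits row $p$ and column $q$, then the $(q,p)$ entry of $Y|_{t=0}$ is $(-1)^{p+q}g'/g$.

\emph{A linear system for $g'/g$.} Consider the congruence $A_t\vy\equiv t^m\ve_p\pmod{t^{m+1}}$ in the unknown $\vy=\sum_{i=0}^m\vy_it^i$, with $\vy_i\in K^k$. Comparing coefficients of $t$, it reads
\begin{equation}
\label{eq:toeplitz}
A_0\vy_0=\vzero,\qquad A_0\vy_i+A_1\vy_{i-1}=\vzero\quad(0<i<m),\qquad A_0\vy_m+A_1\vy_{m-1}=\ve_p.
\end{equation}
The truncation of $Y\ve_p$ is a solution. Conversely, if $A_t\vy=t^m\ve_p+t^{m+1}\vw$, then $\vy=Y\ve_p+tY\vw$. Hence, in \emph{every} solution, the $q$-th coordinate of $\vy_0$ is $(-1)^{p+q}g'/g$.

\emph{Its rank does not drop at $\va$.} Let $E$ be the square coefficient matrix of \eqref{eq:toeplitz}. Its entries are affine functions, and it represents multiplication by $A_t$ on $(K[t]/(t^{m+1}))^k$. So its cokernel is $C/t^{m+1}C$, where $C=K[[t]]^k/A_tK[[t]]^k$. By the Smith normal form, $\dim_KC$ is the order of $\Det(A_t)$ in $t$, namely $\delta$. Since $t^mI=A_tY$, we have $t^mC=0$. Thus $E$ has corank $\delta$.

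As $g(\va)\ne0$, the determinant of $A_0+tA_1(\va)$ also has order $\delta$ in $t$. By the same reasoning, the cokernel of $E(\va)$ is a quotient of a space of dimension $\delta$. So $E(\va)$ has corank at most $\delta$. Rank cannot increase under substitution, so its corank is exactly $\delta$.

\emph{Removing the constant blocks.} Choose a constant $k\times\rho$ matrix $U$ whose columns are a basis of $\ker A_0$, and a constant $\rho\times k$ matrix $V$ whose kernel is the image of $A_0$. In \eqref{eq:toeplitz}, substitute $\vy_0=U\boldsymbol\eta$, discard the first equation, and replace the last one by $VA_1\vy_{m-1}=V\ve_p$. This gives a square system in the $(m-1)k+\rho$ unknowns $\boldsymbol\eta,\vy_1,\ldots,\vy_{m-1}$. Its coefficient matrix $E'$ again consists of affine functions.

Forgetting $\vy_m$ maps the solutions of \eqref{eq:toeplitz} onto those of the new system. Likewise, it maps $\ker E$ onto $\ker E'$, and $\ker E(\va)$ onto $\ker E'(\va)$. In both cases the kernel of the map is a copy of $\ker A_0$. Hence $E'$ and $E'(\va)$ both have corank $\delta-\rho$. Now apply Lemma~\ref{lem:singular} to the new system and the $q$-th coordinate of $U\boldsymbol\eta$.
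\end{proof}

It remains to iterate the lemma and multiply the ratios.

\begin{proof}[Proof of Theorem~\ref{thm:hom}]
By Lemma~\ref{lem:descent}, it suffices to treat the case $|\F|>(d+1)^2$, where $\kappa=1$.

Set $A^{(0)}=M$. As long as $\delta_i:=\ord(\Det(A^{(i)}))$ is positive, let $A^{(i+1)}$ be the submatrix of $A^{(i)}$ chosen in Lemma~\ref{lem:step}. The process stops after $\ell\le s$ steps, with
\[
d=\delta_0>\delta_1>\cdots>\delta_\ell=0.
\]
Let $g_i=\low(\Det(A^{(i)}))$. Then $g_0=f$, and $g_\ell$ is a non-zero constant. The product of the $g_i$ has degree at most $\binom{d+1}{2}$, so it has a non-root $\va\in\F^n$.

Let $\rho_i$ be the corank of $A^{(i)}(\vzero)$. Deleting a row and a column cannot increase the rank, so $\rho_i\le\rho_{i+1}+1$. Since $\rho_\ell=0$, we get $\rho_i\le\ell-i$. In particular, $1\le r=\rho_0\le\ell$.

By Lemma~\ref{lem:step} and item~\ref{item:product} of Lemma~\ref{lem:realizations}, the function $g_\ell/f=\prod_{i<\ell}g_{i+1}/g_i$ has a realization at $\va$ of order at most
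\[
\sum_{i=0}^{\ell-1}\bigl((\delta_i-\delta_{i+1}-1)s+\ell-i\bigr)=(d-\ell)s+\binom{\ell+1}{2}.
\]
Put $\psi(j)=(d-j)s+\binom{j+1}{2}+1$. By item~\ref{item:inverse}, $f$ has a realization of order at most $\psi(\ell)$ at $\va$. By item~\ref{item:abp}, $\habpw(f)\le\psi(\ell)$.

Finally, $\psi(j+1)-\psi(j)=j+1-s\le0$ for $j<s$. Hence
\[
\psi(\ell)\le\psi(r)\le\psi(1)=(d-1)s+2\le ds,
\]
where the last step uses $s\ge d\ge2$.
\end{proof}

\section{Algebraic Branching Programs for All Polynomials}
\label{sec:all}

We now drop the assumption that $f$ is homogeneous. For $f$ of degree $d$, let $\hat f=x_0^d\,f(\vx/x_0)$ be its homogenization.

\begin{theorem}
\label{thm:all}
Let $f\in\F[\vx]$ have degree $d\ge2$, and let $s=\dc(f)$. Then $\habpw(\hat f)\le3\kappa d^2s$. In particular, $\abp(f)\le3\kappa d^3s$.
\end{theorem}

Homogenizing a representation of $f$ gives a matrix with determinant $x_0^{s-d}\hat f$. Applying Theorem~\ref{thm:hom} to it would give a bound quadratic in $s$ for the width. We need to extract the factor $\hat f$ at a cost that depends on its own degree, and the next theorem does this.

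\begin{theorem}
\label{thm:factor}
Let $M$ be an $s\times s$ matrix of linear forms with $\Det(M)=GH\ne0$, where $G,H\in\F[\vx]$ are coprime and $d=\deg G\ge2$. Let $\Theta$ be the product of the distinct irreducible factors of $\Det(M)$ over $\Fbar$, and let $\Delta=\deg\Theta$. If $|\F|>\max(\Delta,2)^2$, then $\habpw(G)\le3d^2s$.
\end{theorem}

All factors of $\Det(M)$ are homogeneous. We start with two lemmas. The first finds a suitable line.

\begin{lemma}
\label{lem:line}
Under the assumptions of Theorem~\ref{thm:factor}, there are $\va,\vb\in\F^n$ such that $\Theta(\va)\Theta(\vb)\ne0$ and $\Theta(z\vb-\va)\in\Fbar[z]$ has $\Delta$ distinct roots.
\end{lemma}

\begin{proof}
Write $\partial_\vb=\sum_ib_i\,\partial/\partial x_i$. Each irreducible factor $\theta$ of $\Theta$ has a non-zero partial derivative, since otherwise the characteristic is some $p>0$ and $\theta$ is a $p$-th power over $\Fbar$. So some coefficient of $\partial_\vb\theta$ is a non-zero linear form $\lambda_\theta$ in $\vb$. Choose $\vb\in\F^n$ to be a non-root of $\Theta\cdot\prod_\theta\lambda_\theta$, which has degree at most $2\Delta$. For each $\theta$, the polynomial $\partial_\vb\theta$ is non-zero and has smaller degree than $\theta$, so $\theta$ does not divide $\partial_\vb\Theta$. Thus $\Theta$ and $\partial_\vb\Theta$ are coprime.

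The substitution $(\vx,z)\mapsto(z\vb-\vx,z)$ is invertible. Hence $\Theta(z\vb-\vx)$ is coprime to its $z$-derivative $(\partial_\vb\Theta)(z\vb-\vx)$. Its leading coefficient in $z$ is the non-zero constant $\Theta(\vb)$. Its discriminant in $z$ is therefore a non-zero polynomial in $\vx$, of degree $\Delta(\Delta-1)$. Choose $\va\in\F^n$ to be a non-root of the product of this discriminant with $\Theta$.
\end{proof}

The second lemma solves linear systems whose columns are polynomials in a matrix. For a square matrix $T$ and a vector polynomial $\vp(z)=\sum_j\vp_jz^j$, write $\vp[T]=\sum_jT^j\vp_j$.

\begin{lemma}
\label{lem:krylov}
Let $T$ be an $s\times s$ matrix of affine functions, and let $\vp^{(0)},\ldots,\vp^{(s)}\in\F[z]^s$ have degree at most $q$. Suppose the matrix $S$ with columns $\vp^{(1)}[T],\ldots,\vp^{(s)}[T]$ is invertible at $\vzero$. Then each coordinate of $S^{-1}\vp^{(0)}[T]$ has a realization of order $(q+1)s$ at $\vzero$.
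\end{lemma}

\begin{proof}
Consider the equation
\[
\sum_{i=1}^s\alpha_i\vp^{(i)}(z)+(zI-T)\vw(z)=\vp^{(0)}(z)
\]
in unknown scalars $\alpha_i$ and an unknown vector polynomial $\vw$ of degree less than $q$. Comparing coefficients of $z$ gives a square system of size $(q+1)s$, with affine coefficients and a constant right hand side. The map $\vp\mapsto\vp[T]$ sends $(zI-T)\vw(z)$ to zero, so every solution satisfies $S\boldsymbol\alpha=\vp^{(0)}[T]$.

It remains to check that the system is invertible at $\vx=\vzero$. A solution of the homogeneous system at that point has $S(\vzero)\boldsymbol\alpha=\vzero$, so $\boldsymbol\alpha=\vzero$. Then $(zI-T(\vzero))\vw(z)=\vzero$, and looking at the leading coefficient gives $\vw=\vzero$.
\end{proof}

We now set up the proof of Theorem~\ref{thm:factor}. Write $G$ as a product of powers of distinct irreducible polynomials over $\F$. Each power is coprime to its cofactor in $\Det(M)$. Since ABPs can be concatenated, and a factor of degree one is a single edge, it suffices to treat each power separately. So we assume that $G$ is a scalar multiple of a power of an irreducible polynomial over $\F$. Its irreducible factors over $\Fbar$ are then conjugate, and they all have the same multiplicity $\mu$. Thus
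\[
G=\gamma^\mu\quad\text{for a squarefree }\gamma\in\Fbar[\vx],\qquad\text{and }\mu\text{ divides }d.
\]

Take $\va,\vb$ from Lemma~\ref{lem:line}, and define
\[
T=M(\vb)^{-1}M(\va+\vx),\qquad T_0=T(\vzero).
\]
The entries of $T$ are affine functions, and $T_0$ is invertible. Since $M$ is linear,
\[
\Det(zI-T)=\Phi\Psi,\qquad\text{where}\quad\Phi=\frac{G(z\vb-\va-\vx)}{G(\vb)},\quad\Psi=\frac{H(z\vb-\va-\vx)}{H(\vb)}.
\]
Here $\Phi$ and $\Psi$ are monic in $z$, of degrees $d$ and $s-d$. Let $\Phi_0,\Psi_0\in\F[z]$ be their values at $\vx=\vzero$. By Lemma~\ref{lem:line}, $\Phi_0$ and $\Psi_0$ are coprime, and every root of $\Phi_0$ has multiplicity exactly $\mu$. Put
\[
Q=\Phi_0^{\,1+d/\mu}\in\F[z],\qquad q=\deg Q=d+d^2/\mu.
\]
We work over the local ring $R=\F[\vx]/\mm^{d+1}$, where $\mm=(x_1,\ldots,x_n)$.

\begin{claim}
\label{cl:divides}
$\Phi$ divides $Q$ in $R[z]$.
\end{claim}

\begin{proof}
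Over $\Fbar$ we have $\Phi=\Gamma^\mu$, where $\Gamma=\gamma(z\vb-\va-\vx)/\gamma(\vb)$. The value of $\Gamma$ at $\vx=\vzero$ is $\Gamma+\varepsilon$, for some $\varepsilon$ in the ideal generated by $\mm$. So $Q=(\Gamma+\varepsilon)^{\mu+d}$. Each term of the binomial expansion is divisible by $\Gamma^\mu$ or by $\varepsilon^{d+1}$, and the latter is zero modulo $\mm^{d+1}$. This proves the claim over $\Fbar$. The remainder on division by the monic polynomial $\Phi$ is unchanged by extending scalars, so it vanishes in $R[z]$ too.
\end{proof}

The primary decomposition of $T_0$ gives $\F^s=V_0\oplus N_0$, where $V_0=\ker\Phi_0(T_0)$ and $N_0=\ker\Psi_0(T_0)$. The characteristic polynomial of $T_0$ on $V_0$ is $\Phi_0$. Fix a basis $\vu_1,\ldots,\vu_{s-d}$ of $N_0$.

\begin{claim}
\label{cl:quotient}
The vectors $Q(T)\vu_1,\ldots,Q(T)\vu_{s-d}$ are a basis of a $T$-invariant submodule $\cN\subseteq R^s$, and they reduce modulo $\mm$ to a basis of $N_0$. The quotient $R^s/\cN$ is free, and the determinant of $T$ on it is $G(\va+\vx)/G(\vb)\in R$.
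\end{claim}

\begin{proof}
Since $\mm$ is nilpotent in $R$, two polynomials in $R[z]$ with coprime reductions generate the unit ideal. This applies to $\Phi$ and $\Psi$. By the Cayley--Hamilton theorem,
\[
R^s=\cV\oplus\cN,\qquad\text{where}\quad\cV=\ker\Phi(T),\quad\cN=\ker\Psi(T).
\]
Both summands are $T$-invariant, and both are free because $R$ is local. Their reductions modulo $\mm$ lie in $V_0$ and $N_0$ and together span $\F^s$, so they equal $V_0$ and $N_0$.

By Claim~\ref{cl:divides}, $Q(T)$ vanishes on $\cV$, so $Q(T)\vu_i\in\cN$. Since $Q$ is coprime to $\Psi_0$, the reductions $Q(T_0)\vu_i$ are a basis of $N_0$. By Nakayama's lemma, the vectors $Q(T)\vu_i$ are a basis of $\cN$.

Let $\chi$ be the characteristic polynomial of $T$ on $\cV\cong R^s/\cN$. It divides $\Phi\Psi$. It also reduces to $\Phi_0$, so $\chi$ and $\Psi$ generate the unit ideal. Hence $\chi$ divides $\Phi$. Both are monic of degree $d$, so $\chi=\Phi$. The determinant is therefore $(-1)^d\Phi|_{z=0}=G(\va+\vx)/G(\vb)$.
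\end{proof}

To finish, we compute this determinant in a basis that $T$ changes in only a few places.

\begin{proof}[Proof of Theorem~\ref{thm:factor}]
Use the rational canonical form to write $V_0=Z_1\oplus\cdots\oplus Z_\ell$, with one cyclic subspace for each non-constant invariant factor of $T_0$ on $V_0$. A root of the smallest invariant factor is a root of all of them, and their product is $\Phi_0$. Hence $\ell\le\mu$.

Let $\vv_i$ generate $Z_i$, and let $m_i=\dim Z_i\le d\le q$. Define the $s\times m_i$ matrices and the $s\times(s-d)$ matrix
\[
B_i=\begin{bmatrix}\vv_i&T\vv_i&\cdots&T^{m_i-1}\vv_i\end{bmatrix},\qquad
N=\begin{bmatrix}Q(T)\vu_1&\cdots&Q(T)\vu_{s-d}\end{bmatrix}.
\]
For $0\le h\le\ell$, let
\[
S_h=\begin{bmatrix}TB_1&\cdots&TB_h&B_{h+1}&\cdots&B_\ell&N\end{bmatrix}.
\]
At $\vx=\vzero$, the columns of $B_i$ are a basis of $Z_i$. So are those of $TB_i$, because $T_0$ is invertible. Hence every $S_h$ is invertible at $\vzero$, and therefore over $R$.

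In particular, the columns of $B=[B_1\ \cdots\ B_\ell]$ give a basis of $R^s/\cN$. Let $X$ be the matrix of $T$ in this basis. Over $R$ we have $TB=BX+NY$ for some $Y$, that is,
\[
S_\ell=S_0\begin{bmatrix}X&0\\Y&I\end{bmatrix}.
\]
By Claim~\ref{cl:quotient}, the rational function $\phi=\Det(S_\ell)/\Det(S_0)$ satisfies
\begin{equation}
\label{eq:approx}
\phi\equiv G(\va+\vx)/G(\vb)\pmod{\mm^{d+1}}.
\end{equation}

Up to the order of the columns, $S_h$ is obtained from $S_{h-1}$ by replacing the single column $\vv_h$ with $T^{m_h}\vv_h$. By Cramer's rule, $\Det(S_h)/\Det(S_{h-1})$ is, up to sign, a coordinate of $S_{h-1}^{-1}T^{m_h}\vv_h$. Every column involved has the form $\vp[T]$, where $\vp$ is $z^j\vv_i$ or $Q(z)\vu_i$ and has degree at most $q$. So Lemma~\ref{lem:krylov} gives this ratio a realization of order $(q+1)s$ at $\vzero$.

Multiplying the $\ell$ ratios, $\phi$ has a realization at $\vzero$ of order
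\[
\ell(q+1)s\le\mu\left(d+\frac{d^2}{\mu}+1\right)s=(\mu d+d^2+\mu)s\le3d^2s.
\]
By \eqref{eq:approx}, $\Hom_d(\phi)=G/G(\vb)$. Item~\ref{item:abp} of Lemma~\ref{lem:realizations} completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:all}]
By Lemma~\ref{lem:descent}, we may assume $|\F|>(d+1)^2$ when bounding $\habpw(\hat f)$. Let $M_0+M_1(\vx)$ be a representation of $f$ of size $s$, with constant part $M_0$. The matrix of linear forms $x_0M_0+M_1(\vx)$ has determinant $x_0^{s-d}\hat f$. Since $f$ has degree exactly $d$, the polynomial $\hat f$ is coprime to $x_0$. Apply Theorem~\ref{thm:factor} with $G=\hat f$ and $H=x_0^{s-d}$, noting that $\Delta\le d+1$. Setting $x_0=1$ in the resulting ABP gives the bound on $\abp(f)$.
\end{proof}

The same argument applies to factors of $f$.

\begin{corollary}
\label{cor:factors}
Let $\F$ be infinite, and let $f=gh\ne0$, where $g,h\in\F[\vx]$ are coprime and $d=\deg g\ge2$. Then $\abp(g)\le3d^3\dc(f)$.
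\end{corollary}

\begin{proof}
Homogenize a representation of $f$ of size $s=\dc(f)$ as above. Apply Theorem~\ref{thm:factor} with $G=\hat g$ and $H=x_0^{s-\deg f}\hat h$, and set $x_0=1$.
\end{proof}

\section{Determinantal Complexity of Sums}
\label{sec:sums}

We turn to the closure questions raised in \cite{CKV24}.

\begin{corollary}
\label{cor:closure}
Let $f,g\in\F[\vx]$ have degree at most $d$, where $d\ge2$. Then:
\begin{enumerate}
\item $\dc(f+g)\le3\kappa d^3(\dc(f)+\dc(g))+1$. If $f$ and $g$ are homogeneous, then $3\kappa d^3$ can be replaced by $\kappa d^2$.
\item $\dc(\Hom_k(f))\le3\kappa(k+1)d^3\dc(f)+1$ for every $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
An affine function has an ABP of size one. So the first item follows from Lemma~\ref{lem:abp-to-det} together with Theorems~\ref{thm:all} and~\ref{thm:hom}. For the second, replace each vertex of an ABP for $f$ by $k+1$ copies that record the degree accumulated so far. This gives $\abp(\Hom_k(f))\le(k+1)\abp(f)$, and we conclude in the same way.
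\end{proof}

The next theorem shows that the factor in the first item must grow with $d$.

\begin{theorem}
\label{thm:lower}
Let $d=2k\ge2$ and $s\ge2d$. Let $B$ and $C$ be matrices of distinct variables, of dimensions $k\times(s-k)$ and $(s-k)\times k$, and let $f=\Det(BC)$. Over any field, $f$ is homogeneous of degree $d$ and $\dc(f)\le s$. Moreover:
\begin{enumerate}
\item $\dc(f-1)\ge ds/4$ and $\abp(f)\ge ds/4-1$.
\item Every realization of $f$, at any point, has order at least $ds/4$.
\end{enumerate}
\end{theorem}

\begin{proof}
The upper bound follows from $f=\Det\left[\begin{smallmatrix}0&B\\-C&I\end{smallmatrix}\right]$.

Let $\va$ be the point where $B=[I_k\ \ 0]$ and $C=[I_k\ \ 0]^T$, so $f(\va)=1$. Keep the identity blocks fixed, and replace the zero blocks by matrices of variables $B'$ and $C'$. Then $f$ becomes $\Det(I_k+B'C')$, whose quadratic part is $\sum_{i,j}B'_{ij}C'_{ji}$. Hence the Hessian of $f$ at $\va$ has rank at least $2k(s-2k)=d(s-d)\ge ds/2$. On the other hand, a sum of $w$ products of two linear forms has a Hessian of rank at most $2w$.

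For the first item we use the argument of \cite{MR04}. Let $M$ be a representation of $f-1$ of size $w$. As $M(\va)$ is singular, after constant row operations we may assume that the first row of $M(\va+\vx)$ consists of linear forms. Expanding along this row writes $\Hom_2(f(\va+\vx))$ as a sum of $w$ products of two linear forms. So $2w\ge ds/2$. The bound on $\abp(f)$ follows from Lemma~\ref{lem:abp-to-det}.

For the second item, consider a realization of order $w$ with matrix $L$. By item~\ref{item:abp} of Lemma~\ref{lem:realizations}, applied in degree two, the Hessian of $f$ has rank at most $2w$ at every point over $\Fbar$ where $L$ is invertible. These points are Zariski dense, so the same bound holds at $\va$.
\end{proof}

Homogeneity of the summands does not help. For a new variable $y$ we have $\dc(f)+\dc(-y^d)\le s+d$, while setting $y=1$ shows that $\dc(f-y^d)\ge ds/4$. The second item of the theorem shows that the realization of order at most $ds$ built in Section~\ref{sec:hom} is optimal up to a constant factor.

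\section{Open Problems}

Our results leave the following questions.

\begin{enumerate}
\item For homogeneous polynomials over large fields, the worst case ratio $\habp(f)/\dc(f)$ lies between $\Omega(d)$ and $d^2$. What is its true order? In particular, it remains open whether $\habpw(f)=O(\dc(f))$ always holds. By Theorem~\ref{thm:lower}, this cannot be proved by finding a smaller realization of $f$ itself.
\item Can the factor $d^3$ in Theorem~\ref{thm:all} be reduced to $d^2$? Can the coprimality assumption in Corollary~\ref{cor:factors} be removed while keeping the bound linear in $\dc(f)$?
\item Both constructions expand around a point that avoids a hypersurface, which is the source of the factor $\kappa$. Is there a construction of the same size that works over $\F_2$ without this loss, or over every commutative ring?
\end{enumerate}

\end{document}
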